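\documentclass[12pt]{amsart}
\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{xcolor}
\usepackage[breaklinks,colorlinks,citecolor=teal,linkcolor=teal,urlcolor=teal]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{assu}{Assumption}
\newtheorem*{conv*}{Convention}
\newtheorem*{ques*}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\sO}{\mathcal O}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\FF}{\mathfrak F}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fU}{\mathfrak U}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Sec}{Sec}
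\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rank}{rank}

\title[Projective bundles via an Euler class]{Gromov--Witten theory of projective bundles via an Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan proved that the Gromov--Witten invariants of a projective bundle over a given base depend, in every genus, only on the rank and the Chern classes of the vector bundle. We give a short proof without localization. The moduli space of stable maps to the projective bundle is cut out, together with its virtual class, by a section of a vector bundle on a moduli space of stable maps to a product. The same proof applies to Grassmann bundles.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The following question goes back to Fan and Lee \cite{FL}.
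\begin{ques*}
If two vector bundles on a smooth projective variety have the same rank and the same Chern classes, do their projectivizations have the same Gromov--Witten invariants?
\end{ques*}

Fan \cite{Fan} showed that they do. The purpose of this paper is to give a short proof of his theorem.

\begin{thmx}[=Theorem \ref{main}]\label{thmA}
Let $V_1,V_2$ be vector bundles of the same rank on a smooth projective variety $S$, with $c(V_1)=c(V_2)$. Then
\[
\langle\psi^{k_1}\alpha_1,\ldots,\psi^{k_n}\alpha_n\rangle_{g,n,\beta}^{\Pp(V_1)}
=\langle\psi^{k_1}\FF(\alpha_1),\ldots,\psi^{k_n}\FF(\alpha_n)\rangle_{g,n,\Psi(\beta)}^{\Pp(V_2)}
\]
for all $g,n,k_j\geq 0$, all $\alpha_j\in H^*(\Pp(V_1))$ and all $\beta\in N_1(\Pp(V_1))$.
\end{thmx}

The identifications $\FF$ of cohomology rings and $\Psi$ of curve classes are recalled in Section \ref{section:main}.

\subsection{Background}
The proof in \cite{Fan} applies virtual localization to stable maps to $\Pp(V\oplus\sO)$. The resulting graph sums give a recursion in the genus and the curve class. Its initial cases, the fiber classes, need a separate argument on a Grassmannian, and running it for two bundles at once requires a comparison of Mori cones. To our knowledge, this has been the only proof that covers positive genus.

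In genus zero there is another route, due to Iritani and Koto \cite{IK}, and it is the closest to ours. After twisting $V$ by a line bundle on $S$, they choose an exact sequence $0\to V\to\sO^N\to Q\to 0$. Then $\Pp(V)\subset S\times\Pp^{N-1}$ is the zero locus of a section of the convex bundle $Q(1)$, and the quantum Lefschetz principle of \cite{KKP} applies. They point out that the use of convexity confines their method to genus zero.

\subsection{Techniques and difficulties}
The difficulty is that no nonzero vector bundle on the target is convex in positive genus. If a stable map contracts a component of positive genus, the pull-back of such a bundle always has nonzero $H^1$.

Our observation is that the twist does not have to come from $S$. For a map $u:C\to S$ we have $\Pp(u^*V)=\Pp(u^*V\otimes A^{-1})$ for every line bundle $A$ on the \emph{curve}. We take $A$ to be a very ample line bundle on the coarse universal curve of the space of stable maps to $S$, and we choose a general sequence
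\[
0\to u^*V\otimes A^{-1}\to\sO^N\to Q\to 0
\]
there. If $N$ is kept fixed while $A$ grows, a dimension count shows that $Q$ itself has no $H^1$ on any of the curves. The same is then true of $Q\otimes v^*\sO(1)$ for every map $v:C\to\Pp^{N-1}$, since this bundle is a quotient of $Q^{\oplus N}$. So the quantum Lefschetz argument works in every genus.

\begin{thmx}[=Theorem \ref{euler}]\label{thmB}
Let $2g-2+n>0$. For some $N$ there are a finite union $M$ of connected components of moduli spaces of stable maps to $S\times\Pp^{N-1}$, a vector bundle $K$ on $M$, and a section of $K$ with zero locus $\iota:\bM_{g,n}(\Pp(V),\beta)\hookrightarrow M$, such that
\[
\iota_*[\bM_{g,n}(\Pp(V),\beta)]^{\vir}=e(K)\cap[M]^{\vir}.
\]
\end{thmx}

One space $M$ serves for both $V_1$ and $V_2$, and by Riemann--Roch the two Euler classes give the same integrals. This proves Theorem \ref{thmA}. There is no torus action and no recursion in the genus or the curve class, and fiber classes are treated like all others. No result of \cite{Fan} or \cite{IK} is used.

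Twisting by a positive line bundle on the curve in order to kill $H^1$ is an old device. It is used to resolve obstruction theories in \cite{Beh}, and to embed Quot schemes and quasimap spaces into spaces of higher degree in \cite{MO,CFK}. What we add is a choice of $Q$ for which the vanishing holds on the whole of a proper space of stable maps. The final Riemann--Roch step is standard; compare \cite{CG} and \cite[Section 5]{Fan}.

\subsection{Consequences and remarks}
The only positivity of $\Pp^{N-1}$ that we need is the global generation of the dual tautological bundle. Hence Theorem \ref{thmA} also holds for Grassmann bundles in all genera, as we explain in Section \ref{section:appl}. For the genus zero theory of such bundles, see \cite{CKo}.

Besides Theorem \ref{thmA}, the paper \cite{Fan} contains a recursive algorithm for the invariants of $\Pp(V)$ and an application to blow-ups. We do not revisit these.

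\section{Statement of the main theorem}\label{section:main}

We work over $\C$. Cohomology has complex coefficients and Chow groups have rational coefficients. Let $S$ be a smooth projective variety and $V$ a vector bundle of rank $r$ on $S$. Write $p:\Pp(V)\to S$ for the bundle of lines in $V$, and put $h=c_1(\sO_{\Pp(V)}(1))$. Then
\[
H^*(\Pp(V))=H^*(S)[h]/(h^r+c_1(V)h^{r-1}+\cdots+c_r(V)),
\]
and a numerical curve class $\beta\in N_1(\Pp(V))$ is determined by the pair
\[
\bar\beta=p_*\beta,\qquad d=(h,\beta).
\]

Suppose that $V_1,V_2$ have rank $r$ and $c(V_1)=c(V_2)$. Let $\FF:H^*(\Pp(V_1))\to H^*(\Pp(V_2))$ be the isomorphism of $H^*(S)$-algebras that sends $h$ to $h$. Let $\Psi:N_1(\Pp(V_1))\to N_1(\Pp(V_2))$ be the isomorphism that preserves $(\bar\beta,d)$. Equivalently, $(\FF(D),\Psi(\beta))=(D,\beta)$ for all $D\in H^2(\Pp(V_1))$.

\begin{thm}[Fan]\label{main}
In this situation,
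\[
\langle\psi^{k_1}\alpha_1,\ldots,\psi^{k_n}\alpha_n\rangle_{g,n,\beta}^{\Pp(V_1)}
=\langle\psi^{k_1}\FF(\alpha_1),\ldots,\psi^{k_n}\FF(\alpha_n)\rangle_{g,n,\Psi(\beta)}^{\Pp(V_2)}
\]
for all $g,n,k_j\geq 0$, all $\alpha_j\in H^*(\Pp(V_1))$ and all $\beta\in N_1(\Pp(V_1))$.
\end{thm}

We first dispose of the four pairs $(g,n)$ with $2g-2+n\leq 0$. If $\beta=0$, both moduli spaces are then empty. If $\beta\neq0$, choose $D\in H^2(\Pp(V_1))$ with $(D,\beta)\neq 0$. The divisor equation reads
\begin{multline*}
(D,\beta)\,\langle\psi^{k_1}\alpha_1,\ldots,\psi^{k_n}\alpha_n\rangle_{g,n,\beta}
=\langle\psi^{k_1}\alpha_1,\ldots,\psi^{k_n}\alpha_n,D\rangle_{g,n+1,\beta}\\
-\sum_{j:\,k_j>0}\langle\ldots,\psi^{k_j-1}(\alpha_j\cup D),\ldots\rangle_{g,n,\beta},
\end{multline*}
and $\FF,\Psi$ carry it to the divisor equation for $\Pp(V_2)$. By induction on $\sum k_j$, the theorem for $n+1$ markings implies the theorem for $n$ markings. So nothing is lost by the following.

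\begin{assu}\label{assumption}
From now on, $2g-2+n>0$.
\end{assu}

\section{Virtual pull-backs}\label{section:vpb}

This section recalls the standard functoriality of virtual classes in the form we need.

\begin{conv*}
The projection of any family of curves to its base is denoted by $\pi$. A stack that is only locally of finite type is tacitly replaced by a large enough open substack of finite type. All our stacks have affine stabilizers (for the stack $\fM_{g,n}$ of prestable curves, this follows from Assumption \ref{assumption}). Hence they are stratified by quotient stacks \cite{Kre}, and the virtual pull-backs of \cite{Man} are available.
\end{conv*}

Let $\fC\to\fU$ be a family of prestable curves over an algebraic stack. For a smooth projective morphism $Y\to\fC$, let $q:\Sec(Y)\to\fU$ be the stack whose objects over $T\to\fU$ are the sections of $Y_T\to\fC_T$. The morphism $q$ is representable. If $Y'\to\fC$ is also smooth and projective, a $\fC$-morphism $Y'\to Y$ induces $\phi:\Sec(Y')\to\Sec(Y)$. Let $\sigma$ be the universal section of $Y'$. The natural map of cotangent complexes $\sigma^*\LL_{Y'/Y}\to\pi^*\LL_\phi$ gives, by duality, a map
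\begin{equation}\label{eqn:ot}
E_\phi:=\bigl(R\pi_*\sigma^*\LL_{Y'/Y}^\vee\bigr)^\vee\longrightarrow\LL_\phi .
\end{equation}
Since $\Sec(\fC)=\fU$, this construction also applies to $q$ and to $q'=q\circ\phi$.

\begin{fact}\label{fact}
The maps $E_q\to\LL_q$ and $E_{q'}\to\LL_{q'}$ are perfect obstruction theories. The maps \eqref{eqn:ot} form a morphism from a distinguished triangle $\phi^*E_q\to E_{q'}\to E_\phi$ to the triangle $\phi^*\LL_q\to\LL_{q'}\to\LL_\phi$ (see \cite[Section 6]{BF}, and \cite[Appendix A]{CJW}, \cite{Webb} for this generality). Therefore, on an open substack where $E_\phi$ has perfect amplitude in $[-1,0]$, it is a perfect obstruction theory for $\phi$, and by \cite[Theorem 4.8]{Man} the virtual pull-backs satisfy
\[
(q')^!=\phi^!\circ q^!.
\]
\end{fact}

Let $\fS$ be the stack of all maps $u:C\to S$ of class $\bar\beta$ from $n$-pointed prestable curves of genus $g$, with no stability condition. It is open in the stack of sections of the trivial $S$-bundle on the universal curve of $\fM_{g,n}$. Let $[\fS]^{\vir}$ be the virtual pull-back of $[\fM_{g,n}]$. From now on, $\fC$ is the universal curve of $\fS$ and $u:\fC\to S$ is the universal map.

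\begin{lem}\label{lemma:relative}
Let $X\to S$ be a smooth projective morphism and $\beta$ a curve class on $X$ lying over $\bar\beta$. Then $\bM_{g,n}(X,\beta)$ is open in $\Sec(\fC\times_SX)$, and its projection $q$ to $\fS$ satisfies
\[
[\bM_{g,n}(X,\beta)]^{\vir}=q^![\fS]^{\vir}.
\]
\end{lem}

\begin{proof}
A lift of $u:C\to S$ to $X$ is a section of $C\times_SX$, and stability is an open condition. By definition \cite{Beh}, the left side is the virtual pull-back of $[\fM_{g,n}]$. Apply Fact \ref{fact} over $\fU=\fM_{g,n}$ to the morphism of trivial bundles given by $X\to S$. The obstruction theory this gives for $q$ is that of $\Sec(\fC\times_SX)\to\fS$, because $\LL_{X/S}=\Omega_{X/S}$ commutes with base change along $u$.
\end{proof}

\begin{lem}\label{lemma:zero}
Let $\iota:Z\hookrightarrow M$ be the zero locus of a section of a vector bundle $K$ on a Deligne--Mumford stack. For any perfect obstruction theory of the form $K^\vee|_Z[1]\to\LL_\iota$, we have $\iota_*\iota^!\xi=e(K)\cap\xi$ for all $\xi\in A_*(M)$.
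\end{lem}

\begin{proof}
We may take $\xi=[T]$ with $T\subset M$ integral. The obstruction theory embeds the normal cone of $Z\cap T$ in $T$ into $K|_{Z\cap T}$, and $\iota^![T]$ is the intersection of this cone with the zero section. Whatever the embedding, this is the part of $c(K)\cap s(Z\cap T,T)$ of dimension $\dim T-\rank K$. So it equals the localized top Chern class of the section, whose push-forward is $e(K)\cap[T]$. See \cite[Example 4.1.8 and Proposition 14.1]{Ful}, and \cite{Vis} for stacks.
\end{proof}

\section{Computing the virtual class of a projective bundle}\label{section:euler}

Throughout this section we fix one vector bundle $V$ of rank $r$ and a class $\beta=(\bar\beta,d)$. Put $B=\bM_{g,n}(S,\bar\beta)$. By Assumption \ref{assumption}, every object of $\fS$ has a stabilization in $B$. If $B$ is empty, then so is $\bM_{g,n}(\Pp(V),\beta)$ for every $V$. We therefore suppose that $B$ is nonempty.

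\subsection{A quotient bundle with no higher cohomology}
The universal curve of $B$ is $\bM_{g,n+1}(S,\bar\beta)$. Let $W$ be its coarse moduli space. This is a projective scheme \cite[Theorem 1]{FP}, and we fix a very ample line bundle $\sO_W(1)$. The universal map descends to a morphism $W\to S$, which we again call $u$.

For $b\in B(\C)$, let $C_b$ be the corresponding curve. The natural map $C_b\to W$ has finite fibers, because $b$ has finitely many automorphisms. We use the same letter for a bundle on $W$ and for its pull-backs.

\begin{lem}\label{lemma:key}
Let $N=r+\dim W$ and $A=\sO_W(m)$. For every sufficiently large $m$, there is an exact sequence of vector bundles on $W$
\begin{equation}\label{eqn:Q}
0\to u^*V\otimes A^{-1}\to\sO^N\to Q\to 0
\end{equation}
such that $H^1(C_b,Q)=0$ for all $b\in B(\C)$.
\end{lem}

\begin{proof}
Put $F=u^*V^\vee\otimes A$, $\Gamma=H^0(W,F)$ and $\nu=\dim B+Ng+1$. Choose $m_0$ such that $u^*V^\vee\otimes\sO_W(m_0)$ is globally generated, and let $m\geq m_0+\nu$. Given $\nu$ distinct points of $W$ and one point among them, some product of $m-m_0$ linear forms is nonzero at that point and vanishes at the others. Hence
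\begin{equation}\label{eqn:interp}
\text{sections in $\Gamma$ take arbitrary values at any $\nu$ distinct points of $W$.}
\end{equation}
We claim that a general $s=(s_1,\ldots,s_N)\in\Gamma^N$ has the following two properties.
\begin{enumerate}
\item[(a)] The map $s:\sO^N\to F$ is surjective.
\item[(b)] For every $b$ and every nonzero $\eta=(\eta_1,\ldots,\eta_N)\in H^0(C_b,\omega_{C_b})^N$, the section $\sum_j s_j\eta_j$ of $F\otimes\omega_{C_b}$ is nonzero.
\end{enumerate}

The $r\times N$ matrices of rank less than $r$ have codimension $N-r+1$. By \eqref{eqn:interp}, so do the $s$ that fail to be surjective at a given point of $W$. Since $N-r+1>\dim W$, a general $s$ satisfies (a).

For (b), fix $b$ and $\eta$, say with $\eta_1\neq0$. The curve $C_b$ is reduced and $C_b\to W$ has finite fibers. So there are $\nu$ points of $C_b$, with distinct images in $W$, at which $\eta_1$ does not vanish. By \eqref{eqn:interp} applied to $s_1$, the linear map $s\mapsto\sum_j s_j\eta_j$ has rank at least $\nu$. Its kernel thus has codimension at least $\nu$ in $\Gamma^N$. On the other hand, the pairs $(b,\eta)$ form an open substack in the sum of $N$ copies of the Hodge bundle of $B$, which is a Deligne--Mumford stack of dimension $\dim B+Ng<\nu$. So the triples $(b,\eta,s)$ with $\sum_j s_j\eta_j=0$ form a stack of dimension less than $\dim\Gamma^N$. Hence a general $s$ satisfies (b).

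Take $s$ satisfying (a) and (b), and put $Q=(\ker s)^\vee$. By (a), dualizing gives \eqref{eqn:Q}. By Serre duality and (b),
\[
H^1(C_b,Q)^\vee=H^0(C_b,\ker s\otimes\omega_{C_b})
=\ker\bigl(H^0(C_b,\omega_{C_b})^N\to H^0(C_b,F\otimes\omega_{C_b})\bigr)=0.\qedhere
\]
\end{proof}

\subsection{The ambient moduli space}
Stabilization \cite[Section 3]{BM} gives a morphism $\fS\to B$ and a map between the universal curves, hence a morphism $\fC\to W$ over $S$. We use it to pull $A$ and \eqref{eqn:Q} back to $\fC$, and so to every family of prestable maps to $S$ of class $\bar\beta$.

Let $u:C\to S$ be a point of $\fS$ with stabilization $\rho:C\to C_b$. The map $\rho$ contracts trees of rational curves, and $R\rho_*\sO_C=\sO_{C_b}$. Therefore
\begin{equation}\label{eqn:vanish}
H^1(C,Q)=H^1(C_b,Q)=0.
\end{equation}

\begin{defn}\label{defn:M}
Let $M$ be the stack of $n$-pointed stable maps $(u,v):C\to S\times\Pp^{N-1}$ of genus $g$ such that $u$ has class $\bar\beta$ and the line bundle
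\[
L=v^*\sO(1)\otimes A^{-1}
\]
has degree $d$.
\end{defn}

The degree of $A$ on $C_b$ is locally constant on $B$, so it takes finitely many values. Thus $M$ is a union of connected components of finitely many spaces $\bM_{g,n}(S\times\Pp^{N-1},(\bar\beta,d'))$. It is proper and carries the usual virtual class. Note that $M$, $[M]^{\vir}$ and $L$ depend on $A$ and $N$, but not otherwise on $V$.

\begin{lem}\label{lemma:K}
On $M$ we have $R^1\pi_*(Q\otimes v^*\sO(1))=0$. The sheaf
\[
K=\pi_*(Q\otimes v^*\sO(1))
\]
is a vector bundle, and its formation commutes with base change.
\end{lem}

\begin{proof}
On each curve $C$, the surjection $\sO^N\to v^*\sO(1)$ makes $Q\otimes v^*\sO(1)$ a quotient of $Q^{\oplus N}$. As $H^1$ is right exact on a curve, \eqref{eqn:vanish} gives $H^1(C,Q\otimes v^*\sO(1))=0$. The rest follows by cohomology and base change.
\end{proof}

\subsection{Euler class formula}
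The sequence \eqref{eqn:Q} gives an embedding over $\fC$,
\[
Y'=\fC\times_S\Pp(V)=\Pp(u^*V\otimes A^{-1})\ \hookrightarrow\ Y=\fC\times\Pp^{N-1}.
\]
Its image is the zero locus of the composition $\sO(-1)\to\sO^N\to Q$. It is a regular embedding with normal bundle $Q(1)$, and
\begin{equation}\label{eqn:O1}
\sO(1)|_{Y'}=\sO_{\Pp(V)}(1)\otimes A.
\end{equation}
On the universal curve of $M$, the composition $v^*\sO(-1)\to\sO^N\to Q$ defines a section $\tau$ of $K$.

\begin{thm}\label{euler}
The zero locus $\iota:Z\hookrightarrow M$ of $\tau$ is isomorphic to $\bM_{g,n}(\Pp(V),\beta)$ over $\fS$. Under this isomorphism $L$ becomes $f^*\sO_{\Pp(V)}(1)$, where $f$ is the universal map to $\Pp(V)$, and
\[
\iota_*[\bM_{g,n}(\Pp(V),\beta)]^{\vir}=e(K)\cap[M]^{\vir}.
\]
\end{thm}

\begin{proof}
Since $K$ commutes with base change, a family $T\to M$ factors through $Z$ exactly when the section of $Y$ given by $v$ factors through $Y'$. A section of $Y'$ is the same as a lift $f$ of $u$ to $\Pp(V)$. By \eqref{eqn:O1} we have $f^*\sO_{\Pp(V)}(1)=L$, so $f$ has class $\beta$ if and only if $\deg L=d$.

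To identify $Z$, it remains to see that $f$ is stable if and only if $(u,v)$ is. By Assumption \ref{assumption}, stability means being nonconstant on each smooth rational component $R$ with fewer than three special points. If $u|_R$ is nonconstant, so are both maps. If $u|_R$ is constant, then $R$ is contracted by the stabilization of $u$, so it maps to a single point of $W$. Then $v|_R$ is the composition of $f|_R$ with one fixed embedding of a fiber of $\Pp(V)$ in $\Pp^{N-1}$. So $v|_R$ is constant if and only if $f|_R$ is. Hence $Z=\bM_{g,n}(\Pp(V),\beta)$.

Now let $q:M\to\fS$ and $q':Z\to\fS$ be the projections. We apply Fact \ref{fact} to $Y'\hookrightarrow Y$ over $\fU=\fS$. Here $\LL_{Y'/Y}^\vee=Q(1)|_{Y'}[-1]$, so Lemma \ref{lemma:K} gives $E_\iota=K^\vee|_Z[1]$, which has perfect amplitude in $[-1,0]$. Using Lemma \ref{lemma:relative} for $\Pp(V)$ and for $S\times\Pp^{N-1}$, we get
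\[
[\bM_{g,n}(\Pp(V),\beta)]^{\vir}=(q')^![\fS]^{\vir}=\iota^!q^![\fS]^{\vir}=\iota^![M]^{\vir}.
\]
Lemma \ref{lemma:zero} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section:proof}

The classes $\beta$ and $\Psi(\beta)$ have the same $(\bar\beta,d)$, so $B$, $W$ and $N$ are the same for $V_1$ and $V_2$. Choose $m$ large enough that Lemma \ref{lemma:key} applies to both bundles. We obtain one space $M$, one line bundle $L$ on its universal curve, and bundles $Q_i$ and $K_i$ for $i=1,2$.

By linearity we may assume that $\alpha_j=h^{a_j}p^*\gamma_j$ with $\gamma_j\in H^*(S)$. Then $\FF(\alpha_j)$ is given by the same expression. Let $x_1,\ldots,x_n$ be the marked sections over $M$, and put
\[
\Theta=\prod_{j=1}^n\psi_j^{k_j}\,c_1(x_j^*L)^{a_j}\,(u\circ x_j)^*\gamma_j\in H^*(M).
\]
The embedding in Theorem \ref{euler} changes neither the marked curve nor its map to $S$. So it respects the $\psi$-classes and the maps $u\circ x_j$, and it pulls $c_1(x_j^*L)$ back to $\mathrm{ev}_j^*h$. The two sides of Theorem \ref{main} are therefore
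\begin{equation}\label{eqn:two}
\int_{[M]^{\vir}}e(K_1)\,\Theta\qquad\text{and}\qquad\int_{[M]^{\vir}}e(K_2)\,\Theta .
\end{equation}

We compare these by Riemann--Roch. Each integral closed substack of $M$ has a finite cover by a projective variety \cite[Proposition 2.6]{Vis}, whose singularities we can resolve. Hence $[M]^{\vir}$ is a $\Q$-linear combination of classes $t_*[T]$, where $t:T\to M$ is a morphism from a smooth projective variety. Let $\pi:C_T\to T$ be the induced family of curves. By Lemma \ref{lemma:K} we have $t^*K_i=R\pi_*(Q_i\otimes v^*\sO(1))$. The Riemann--Roch theorem for singular varieties \cite[Theorem 18.3]{Ful} then gives
\[
\ch(t^*K_i)\td(T)\cap[T]=\pi_*\bigl(\ch(Q_i)\ch(v^*\sO(1))\cap\Td(C_T)\bigr)\quad\text{in }H_*(T),
\]
where $\Td(C_T)$ is the homology Todd class. By \eqref{eqn:Q},
\[
\ch(Q_i)=N-\ch(A^{-1})\,u^*\ch(V_i)\in H^*(C_T).
\]
This does not depend on $i$, since $V_1$ and $V_2$ have the same rank and Chern classes. By Poincar\'e duality on $T$ and the invertibility of $\td(T)$, we get $\ch(t^*K_1)=\ch(t^*K_2)$. So $t^*K_1$ and $t^*K_2$ have the same rank and the same Euler class, and the two integrals in \eqref{eqn:two} are equal. \qed

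\section{An application to Grassmann bundles}\label{section:appl}

For $0<\ell<r$, let $\Gr(\ell,V)\to S$ be the bundle of $\ell$-dimensional subspaces of $V$, with tautological subbundle $U$. As an $H^*(S)$-algebra, its cohomology is generated by the Chern classes of $U$ and $V/U$, subject only to the relation $c(U)c(V/U)=c(V)$. So if $c(V_1)=c(V_2)$, there is an isomorphism of $H^*(S)$-algebras $\FF:H^*(\Gr(\ell,V_1))\to H^*(\Gr(\ell,V_2))$ that preserves $c(U)$. A curve class is determined by its image $\bar\beta$ in $S$ and the degree $d$ of $U^\vee$ on it.

\begin{thm}\label{grass}
Let $V_1,V_2$ be vector bundles of rank $r$ on $S$ with $c(V_1)=c(V_2)$. Then
\[
\langle\psi^{k_1}\alpha_1,\ldots,\psi^{k_n}\alpha_n\rangle_{g,n,(\bar\beta,d)}^{\Gr(\ell,V_1)}
=\langle\psi^{k_1}\FF(\alpha_1),\ldots,\psi^{k_n}\FF(\alpha_n)\rangle_{g,n,(\bar\beta,d)}^{\Gr(\ell,V_2)}
\]
in every genus, for all curve classes and all insertions.
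\end{thm}

\begin{proof}
The reduction to Assumption \ref{assumption} and Lemma \ref{lemma:key} are unchanged. From Definition \ref{defn:M} on, replace $\Pp^{N-1}$ by $\Gr(\ell,N)$ and each $\sO(1)$ by $U^\vee$. Thus $L=v^*U^\vee\otimes A^{-1}$ now has rank $\ell$ and degree $d$.

Lemma \ref{lemma:K} holds because $U^\vee$ is a quotient of $\sO^N$ on $\Gr(\ell,N)$. The embedding
\[
\fC\times_S\Gr(\ell,V)=\Gr(\ell,u^*V\otimes A^{-1})\hookrightarrow\fC\times\Gr(\ell,N)
\]
is the zero locus of $U\to\sO^N\to Q$. It is regular with normal bundle $Q\otimes U^\vee$, and it pulls $U^\vee$ back to $U^\vee\otimes A$. So the proof of Theorem \ref{euler} applies, with $K=\pi_*(Q\otimes v^*U^\vee)$. In Section \ref{section:proof}, replace $c_1(x_j^*L)^{a_j}$ by an arbitrary monomial in the Chern classes of $x_j^*L$. The Riemann--Roch comparison is the same.
\end{proof}

\begin{thebibliography}{Webb}

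\bibitem[Beh]{Beh} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem[BF]{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem[BM]{BM} K. Behrend and Yu. Manin, \emph{Stacks of stable maps and Gromov--Witten invariants}, Duke Math. J. \textbf{85} (1996), 1--60.

\bibitem[CJW]{CJW} Q. Chen, F. Janda and R. Webb, \emph{Virtual cycles of stable (quasi-)maps with fields}, Adv. Math. \textbf{385} (2021); arXiv:1911.09825.

\bibitem[CFK]{CFK} I. Ciocan-Fontanine and B. Kim, \emph{Quasimap wall-crossings and mirror symmetry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{131} (2020), 201--260.

\bibitem[CKo]{CKo} I. Ciocan-Fontanine and Y. Koto, \emph{A mirror theorem for partial flag bundles}, arXiv:2602.09602.

\bibitem[CG]{CG} T. Coates and A. Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. (2) \textbf{165} (2007), 15--53.

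\bibitem[Fan]{Fan} H. Fan, \emph{Chern classes and Gromov--Witten theory of projective bundles}, arXiv:1705.07421.

\bibitem[FL]{FL} H. Fan and Y.-P. Lee, \emph{On Gromov--Witten theory of projective bundles}, arXiv:1607.00740.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Algebraic geometry (Santa Cruz 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem[IK]{IK} H. Iritani and Y. Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem[KKP]{KKP} B. Kim, A. Kresch and T. Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra \textbf{179} (2003), 127--136.

\bibitem[Kre]{Kre} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

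\bibitem[Man]{Man} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012), 201--245.

\bibitem[MO]{MO} A. Marian and D. Oprea, \emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. \textbf{136} (2007), 81--113.

\bibitem[Vis]{Vis} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

\bibitem[Webb]{Webb} R. Webb, \emph{The moduli of sections has a canonical obstruction theory}, Forum Math. Sigma \textbf{10} (2022); arXiv:2109.03377.

\end{thebibliography}

\end{document}
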